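\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\wt}{\widetilde}
\newcommand{\ra}{\rightarrow}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{A Short Proof of the Wintenberger--Keating Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

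\begin{abstract}
Over a finite residue field $k$, the field of norms matches
totally ramified abelian extensions of local fields with closed
abelian groups of $k$-automorphisms of $k((T))$.  Wintenberger
proved this equivalence of categories for $p$-adic Lie groups, and
Keating deduced the general case from the Lie case.  We give a
short proof of the general theorem which does not assume the Lie
case.
\end{abstract}

\section{Introduction}

Fix a finite field $k$ of characteristic $p$ and order $q$, and
write $\varphi$ for the Frobenius map $x\mapsto x^p$.  The objects
of the category $\A$ are the totally ramified abelian extensions
$E/F$ of local fields $F$ whose residue field is identified with
$k$; finite extensions are admitted only in characteristic $p$.
The morphisms from $E/F$ to $E'/F'$ are the continuous embeddings
$\rho:E\ra E'$ with these properties:
\begin{enumerate}
\item[(A1)] $E'/\rho(E)$ and $F'/\rho(F)$ are finite separable
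extensions.
\item[(A2)] The map on $k$ given by $\rho$ is the identity.
\end{enumerate}
The objects of the category $\B$ are the pairs $(K,A)$ with
$K\cong k((T))$ and $A\le\Aut_k(K)$ closed and abelian.  The
morphisms from $(K,A)$ to $(K',A')$ are the continuous embeddings
$\sigma:K\ra K'$ with these properties:
\begin{enumerate}
\item[(B1)] $K'/\sigma(K)$ is finite and separable, and restriction
to $\sigma(K)$ defines a homomorphism $\sigma^*:A'\ra A$ with open
image.
\item[(B2)] The map on $k$ given by $\sigma$ is
$\varphi^{b(\sigma)}$, where
$b(\sigma)=v_p(|\ker\sigma^*|/|\coker\sigma^*|)$.
\end{enumerate}
Dropping (A2) and (B2) gives categories $\A^+$ and $\B^+$ with the
same objects and more morphisms.  The field of norms $X_F(E)$ of
\cite{cn} defines a functor
\begin{equation}
\f(E/F)=(X_F(E),\Gal(E/F)).
\end{equation}
Our aim is a new proof of the main theorem of Keating \cite{K}:

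\begin{theorem} \label{main}
The functor $\f$ is an equivalence from $\A$ to $\B$, and also from
$\A^+$ to $\B^+$.
\end{theorem}

In \cite{K}, condition (B2) is written with the identity in place
of $\varphi^{b(\sigma)}$.  This makes no difference for
isomorphisms, or if $k=\F_p$.  In general the twist must be
understood for $\f$ to take values in $\B$, because the maps
induced on fields of norms are only semilinear; see
\cite[Prop.\,2.3]{K} or (\ref{twist}) below.  The statement for
$\A^+$ and $\B^+$ is independent of this convention and covers
every morphism considered in \cite{K}.

The case of $p$-adic Lie groups is due to Wintenberger
(\cite{Wab,WZp}; see also \cite{lie}).  Keating takes that case as
his starting point, and passes to general groups by means of
ramification estimates, approximation of roots, Krasner's lemma and
two compactness arguments.  The proof below assumes no case of the
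theorem.  For full faithfulness we recover the base field from the
action of its Galois group on a tilt; in characteristic $p$ this
amounts to taking invariants.  For essential surjectivity we show
that $(K,A)$ comes from an extension as soon as each of its
truncations does.  This one criterion yields both the case
$A\cong\Z_p$, to which \cite{WZp} is devoted, and the passage from
Lie groups to arbitrary groups.  Beyond classical ramification
theory and the basic properties of fields of norms, we quote only
the Ax--Sen--Tate theorem and, in characteristic 0, two standard
facts of Tate and Fontaine.  A reader who grants the Lie case, as
\cite{K} does, can omit those two facts, the characteristic 0 part
of Proposition~\ref{untilt}, and Lemmas \ref{Zp} and \ref{fg}.

Several ideas are borrowed.  Lemma~\ref{rigid} is a case of a
theorem of Kedlaya \cite{ked}, of which we give a shorter proof.
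The characteristic 0 part of Proposition~\ref{untilt} adapts the
argument by which Fargues and Fontaine find the points of their
curve with finite Galois orbit \cite[\S10.1]{FF}; roots of unity
play a similar role in \cite{WZp}.  Approximating $A$ by finitely
generated subgroups and using compactness is Keating's idea.
Proposition~\ref{limit} modifies it by letting the base field vary,
in the spirit of the limits of local fields of Krasner and Deligne
\cite{D}.  The use of periodic points of a lift in Lemma~\ref{Zp}
comes from Lubin's proof of Sen's theorem \cite{lub}; such points
are related to fields of norms in \cite{trunc,lms}.  For the
induction in Lemma~\ref{fg} compare \cite{lie,Wab} and
\cite[3.4.1]{cn}.

The field of norms preserves ramification filtrations
\cite[Cor.\,3.3.4]{cn}, so, as in \cite{K}, one recovers a theorem
of Laubie \cite{ram}:

\begin{cor}
Every closed abelian subgroup of $\Aut_k(k((T)))$, with its lower
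ramification filtration, is isomorphic to the filtered Galois group
of an extension in $\A$.
\end{cor}

All local fields here have finite residue field of characteristic
$p$.  For a local field $L$ we write $v_L$, $\O_L$, $\M_L$ for the
normalized valuation, the valuation ring and its maximal ideal, and
we put $R_c(L)=\O_L/\M_L^c$.  For a valued field $M$ we write
$\wt{M}$ for the completion of its perfect closure, and $G_M$ for
$\Gal(M^{sep}/M)$.  Finite generation of a profinite group is meant
in the topological sense.

\section{Ramification, fields of norms and tilts}

This section lists the known results that we use.

If a group $A$ acts on a local field $L$, trivially on the residue
field, its lower ramification subgroup $A[n]$ is the kernel of the
action on $R_{n+1}(L)$.  Let $E/F$ be a totally ramified abelian
extension with group $G$ and upper ramification subgroups $G(x)$.
Let $i(E/F)$ be its first upper break, or $\infty$ if $E=F$.  This
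is the infimum of the first breaks of the finite subextensions, and
for those either numbering may be used.  The upper breaks are
integers by the Hasse--Arf theorem, and $|G(n):G(n+1)|\le q$ by
class field theory.  Hence for $x\ge1$ we have
\begin{equation} \label{strict}
\psi_{E/F}(x)=\int_0^x|G:G(t)|\,dt\ \ge\ q^{-1}|G:G(x)|,
\end{equation}
so $E/F$ is strictly arithmetically profinite in the sense of
\cite[\S1]{cn}.  The fixed field $L$ of $G(x)$ is finite over $F$
and satisfies $i(E/L)\ge\psi_{E/F}(x)\ge x$.

The elements of $X_F(E)$ are the norm-compatible families
$\alpha=(\alpha_L)$, indexed by the finite subextensions $L/F$ of
$E/F$.  Thus $X_F(E)=E$ if $E/F$ is finite.  Otherwise $X_F(E)$ is
a local field of characteristic $p$ with $q$ residue classes, on
which $G$ acts faithfully.  The next two propositions are due to
Wintenberger.

\begin{prop} \label{trunc}
Let $E/F$ be a totally ramified abelian extension, finite or
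infinite.  Let $c\ge1$, and let $L/F$ be a finite subextension with
$i(E/L)\ge2c$.  Then $\alpha\mapsto\alpha_L$ induces a
$\Gal(E/F)$-equivariant ring isomorphism $R_c(X_F(E))\cong R_c(L)$.
\end{prop}

\proof The map is multiplicative and equivariant, and preserves
normalized valuations.  It is additive modulo $\M_L^c$ by
\cite[Props.\,2.2.1, 2.3.1]{cn}, since $c\le\frac{p-1}{p}i(E/L)$.
So it induces an injection between two rings of order $q^c$.
\qed \medskip

For a local field $F$ let $C=\wt{F^{sep}}$ be its completed
algebraic closure.  The {\em tilt} $C^\flat$ is the set of
sequences $x=(x^{(n)})_{n\ge0}$ in $C$ with
$(x^{(n+1)})^p=x^{(n)}$.  It is a complete valued field of
characteristic $p$ with the same residue field as $C$
\cite[\S4]{cn}.  The map $x\mapsto x^\sharp=x^{(0)}$ is continuous,
multiplicative and onto.  In characteristic $p$ it is a field
isomorphism, and we identify $C^\flat$ with $C$.  A topological
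isomorphism $\rho:C\ra C'$ induces $\rho^\flat:C^\flat\ra
C'^\flat$, and $\rho^\flat$ determines $\rho$ because $\sharp$ is
onto.  In particular, $G_F$ acts faithfully and continuously on
$C^\flat$.  Since $G_F$ is compact, its topology is that of
pointwise convergence on $C^\flat$.

For $F\subset M\subset F^{sep}$ let $M^\flat$ consist of those
$x\in C^\flat$ whose terms lie in $\wt{M}$.  The Ax--Sen--Tate
theorem \cite{ax}, which holds in every characteristic, gives
\begin{equation} \label{AST}
C^{G_M}=\wt{M},\qquad\text{and hence}\qquad
(C^\flat)^{G_M}=M^\flat.
\end{equation}
In characteristic $p$ we have $F^\flat=\wt{F}$.  In characteristic
0 the field $F^\flat$ is finite, since only Teichm\"uller
representatives have $p^n$th roots in $F$ for all $n$.

\begin{prop} \label{tilt}
Let $E/F\in\A$ and $(X,G)=\f(E/F)$.  Write $d_L$ for the $p$-part
of $[L:F]$. \smallskip \\
(a) The map $\alpha\mapsto(\lim_L\alpha_L^{d_L/p^n})_{n\ge0}$ is a
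continuous $G$-equivariant field embedding $X\ra E^\flat$, and it
identifies $\wt{X}$ with $E^\flat$. \smallskip \\
(b) $C^\flat$ is a completed algebraic closure of $X$, and $G_F$ is
the group of all continuous automorphisms of $C^\flat$ whose
restriction to $X$ belongs to $G$.  The subgroup fixing $X$ is
$G_E$.
\end{prop}

\proof If $E/F$ is finite then the map in (a) is a power of
$\varphi$, and the assertions are clear.  For infinite strictly
arithmetically profinite extensions, part (a), the first assertion
of (b), and the equality $G_E=G_X$ are proved in
\cite[\S3.2, Prop.\,4.2.1, \S4.3]{cn}.  These results apply by
(\ref{strict}).  The description of $G_F$ follows because
$G_F\ra G$ is onto with kernel $G_E$. \qed \medskip

From now on we regard $X_F(E)$ as a subfield of $E^\flat$.  The
resulting identification of its residue field with $k$ is the one
used in \cite{K}.

Let $\rho:E/F\ra E'/F'$ be an $\A^+$-morphism, viewed as an
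inclusion.  Choose finite subextensions $M/F$ of $E/F$ and $M'/F'$
of $E'/F'$ with $M\subset M'$ and $E'=E\otimes_MM'$.  The
$\B^+$-morphism $\f(\rho)$ sends $\alpha$ to the family whose
component at $LM'$ is $\alpha_L$ for $L\supset M$ \cite[\S3.1]{cn}.
The map $\f(\rho)^*$ is restriction of automorphisms, with kernel
$\Gal(E'/EF')$ and cokernel $\Gal((E\cap F')/F)$.  Therefore
\begin{equation}
\frac{[LM':F']}{[L:F]}=\frac{[E':E]}{[F':F]}
=\frac{|\ker\f(\rho)^*|}{|\coker\f(\rho)^*|}.
\end{equation}
Extend $\rho$ to an isomorphism $C\ra C'$.  Then the formula in
Proposition~\ref{tilt}(a) gives
\begin{equation} \label{twist}
\f(\rho)=\varphi^{b}\circ\rho^\flat|_{X_F(E)},\qquad
b=b(\f(\rho)).
\end{equation}

Finally, we need two facts in characteristic 0.  The first is
\cite[\S3.3, Th.\,2]{tate}, and the second is the usual explicit
form of \cite[Prop.\,2.4]{fon}.  Call $\epsilon\in C^\flat$
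{\em cyclotomic} if $\epsilon^{(0)}=1$ and $\epsilon^{(1)}\ne1$.

\begin{prop} \label{zero}
Suppose that $F$ has characteristic 0. \smallskip \\
(a) Let $\chi:G_F\ra\Z_p^\times$ be a continuous character under
which the inertia group has infinite image.  If $z\in C$ and
$g(z)=\chi(g)z$ for all $g\in G_F$, then $z=0$. \smallskip \\
(b) There is a surjective ring homomorphism $\theta$ from the Witt
vectors $W(\O_{C^\flat})$ to $\O_C$ with $\theta([x])=x^\sharp$.
For every cyclotomic $\epsilon$, its kernel is generated by
$\sum_{j=0}^{p-1}[\epsilon^{1/p}]^j$.
\end{prop}

\section{Proof of Theorem \ref{main}}

By (\ref{twist}), an $\A^+$-morphism $\rho$ satisfies (A2) if and
only if $\f(\rho)$ satisfies (B2).  Moreover, a $\B^+$-isomorphism
$(K,A)\cong\f(E/F)$ becomes $k$-linear once the residue field of
$F$ is suitably identified with $k$.  It is therefore enough to
treat $\f:\A^+\ra\B^+$.  We take full faithfulness first, since it
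is used in proving essential surjectivity.

\begin{lemma} \label{rigid}
Let $K_1$, $K_2$ be local fields of characteristic $p$ such that
$\wt{K}_1=\wt{K}_2$ as topological fields.  Then
$K_2=\varphi^a(K_1)$ for some $a\in\Z$.
\end{lemma}

\proof Put $P=\wt{K}_1$, let $v$ be its valuation, and let $\kappa$
be the algebraic closure of $\F_p$ in $P$.  Write
$K_1=\kappa((t))$ and $K_2=\kappa((u))$.  The value group of $P$ is
$\Z[1/p]v(t)=\Z[1/p]v(u)$.  After applying a power of $\varphi$ to
$K_1$ and rescaling $v$, we may assume that $v(t)=v(u)=1$.  Then
$u$ is a convergent sum $\sum_{i\in S}c_it^i$, where
$c_i\in\kappa^\times$ and $S\subset\Z[1/p]$ has least element 1.

Let $s>0$ be irrational.  Choose a complete perfect valued
extension $\Omega$ of $P$ containing an element $\delta$ of
valuation $s$, and let $\iota:P\ra\Omega$ be the isometric
$\kappa$-embedding with $\iota(t)=t(1+\delta)$.  If $i=p^jm$ with
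$m$ an integer prime to $p$, then
$(1+\delta)^i=(1+\delta^{p^j})^m$, so $\iota(t^i)-t^i$ has
valuation $i+p^js$.  These valuations are distinct for distinct
$i$, because $s$ is irrational.  Hence
\begin{equation} \label{min}
s':=v\Bigl(\frac{\iota(u)}{u}-1\Bigr)
=\min_{i\in S}\,\bigl(i-1+p^{v_p(i)}s\bigr).
\end{equation}
Thus $s'$ is positive and irrational, and the term $i=1$ shows that
$s'\le s$.  We can now repeat the computation for the same $\iota$
with $t$ and $u$ interchanged, and get $s\le s'$.  By (\ref{min}),
every $i\in S$ therefore satisfies $i-1+p^{v_p(i)}s\ge s$ for all
irrational $s>0$.  Letting $s\ra\infty$ gives $v_p(i)\ge0$.  So $u$
is a uniformizer of $K_1$, and $K_2=K_1$. \qed

\begin{prop} \label{untilt}
Let $F$, $F'$ be local fields with completed algebraic closures
$C$, $C'$, and let $\sigma:C^\flat\ra C'^\flat$ be an isomorphism
of topological fields with $\sigma G_F\sigma^{-1}=G_{F'}$.  Then
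$\sigma=\varphi^a\circ\rho^\flat$ for some $a\in\Z$ and some
topological isomorphism $\rho:C\ra C'$ with $\rho(F)=F'$.
\end{prop}

\proof By (\ref{AST}) we have $\sigma(F^\flat)=F'^\flat$.  As
$F^\flat$ is finite exactly when $F$ has characteristic 0, the
fields $F$ and $F'$ have the same characteristic.  If it is $p$
then $\sigma(\wt{F})=\wt{F'}$, so $\sigma(F)=\varphi^a(F')$ by
Lemma~\ref{rigid}, and we take $\rho=\varphi^{-a}\sigma$.

Suppose the characteristic is 0.  Choose a cyclotomic
$\epsilon'\in C'^\flat$ and put $\eta=\sigma^{-1}(\epsilon')$.
Then $\eta$ is a principal unit, and $g(\eta)=\eta^{\chi(g)}$ for
$g\in G_F$, where $\chi(g)$ is the value of the cyclotomic
character of $F'$ at $\sigma g\sigma^{-1}$.  Conjugation by
$\sigma$ matches the inertia groups, since these are the kernels of
the actions on the residue fields.  So
Proposition~\ref{zero}(a) applies to $z=\log\eta^\sharp$ and gives
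$z=0$.  Thus $\eta^\sharp$ is a root of unity of $p$-power order.
Since $\eta\ne1$, there is $a\in\Z$ such that
$\epsilon=\varphi^a(\eta)$ is cyclotomic.

Now $\tau=\varphi^{-a}\sigma$ sends $\epsilon$ to $\epsilon'$.  By
Proposition~\ref{zero}(b), the induced isomorphism of Witt rings
carries $\ker\theta$ onto $\ker\theta'$.  It therefore gives a ring
isomorphism $\rho:\O_C\ra\O_{C'}$ with
$\rho(x^\sharp)=\tau(x)^\sharp$.  Inverting $p$, we get a
topological isomorphism $\rho:C\ra C'$ with $\rho^\flat=\tau$.  It
conjugates $G_F$ onto $G_{F'}$ because $\tau$ does, so $\rho(F)=F'$
by (\ref{AST}). \qed \medskip

Let $(X,G)=\f(E/F)$ and $(X',G')=\f(E'/F')$.  Suppose that two
morphisms $\rho_1,\rho_2:E/F\ra E'/F'$ have the same image under
$\f$, and extend them to isomorphisms $C\ra C'$.  By (\ref{twist}),
$(\rho_2^{-1}\rho_1)^\flat$ fixes $X$.  Hence
$\rho_2^{-1}\rho_1\in G_E$ by Proposition~\ref{tilt}(b), and
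$\rho_1=\rho_2$ on $E$.  So $\f$ is faithful.

Next let $\sigma:(X,G)\ra(X',G')$ be a morphism.  By
Proposition~\ref{tilt}(b) and (B1), it extends to a topological
isomorphism $\sigma:C^\flat\ra C'^\flat$, and we have
$\sigma^{-1}G_{E'}\sigma\subset G_E$ and
$\sigma^{-1}G_{F'}\sigma\subset G_F$.  These subgroups are compact.
The first has index $[X':\sigma(X)]$, so the second has index at
most $[X':\sigma(X)]\cdot|\coker\sigma^*|$.  They are therefore
$G_{E_1}$ and $G_{F_1}$ for finite separable extensions $E_1/E$ and
$F_1/F$.  Proposition~\ref{untilt} gives
$\sigma=\varphi^a\rho^\flat$ with $\rho(F_1)=F'$.  Since $\rho$
conjugates $G_{E_1}$ onto $G_{E'}$, we also have $\rho(E_1)=E'$.
Thus $\rho$ restricts to a morphism $E/F\ra E'/F'$, and by
(\ref{twist}) we have $\sigma=\varphi^{a-b}\circ\f(\rho)$ on $X$.
The field $X'$ is separable over both $\sigma(X)$ and
$\f(\rho)(X)$, so neither lies in $\varphi(X')$.  Hence $a=b$ and
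$\sigma=\f(\rho)$.  So $\f$ is full.

\medskip

We turn to essential surjectivity.  Call $(K,A)\in\B^+$
{\em realizable} if it is isomorphic to some $\f(E/F)$.  A
{\em model of level $r$} for $(K,A)$ is a finite totally ramified
abelian extension $L/M$ of local fields, of either characteristic,
together with a ring isomorphism $R_r(K)\cong R_r(L)$ under which
$A$ and $\Gal(L/M)$ induce the same group of automorphisms.  It is
then a model of every lower level as well.

\begin{prop} \label{limit}
If $A$ is infinite and $(K,A)$ has a model of every level, then
$(K,A)$ is realizable.
\end{prop}

\proof Let $L_r/M_r$ be a model of level $r$, with Galois group
$H_r$.  For $0\le n<r$ let $L_{r,n}$ be the fixed field of
$H_r[n]$.  The model identifies $\Gal(L_{r,n}/M_r)=H_r/H_r[n]$ with
$A/A[n]$, compatibly as $n$ varies.  The lower numbering passes to
the quotient by a ramification subgroup
\cite[IV\,\S1, Cor.\ to Prop.\,3]{cl}.  So for $m\le n$,
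\begin{equation} \label{kernel}
A[m]\text{ is the kernel of the action of $A$ on }
R_{m+1}(L_{r,n}).
\end{equation}

We now let $r\ra\infty$ along a nonprincipal ultrafilter $\U$.
Divide the ring $\prod_{r>n}\O_{L_{r,n}}$ by the ideal of sequences
whose normalized valuations tend to $\infty$ along $\U$.  The
quotient is a discrete valuation ring, whose valuation is the limit
along $\U$ of the valuations of the coordinates.  It is complete,
because a power series in a uniformizer can be summed one
coordinate at a time.  Let $E_n$ be its fraction field.  Then
$R_c(E_n)$ is the ultraproduct of the rings $R_c(L_{r,n})$.  Up to
isomorphism there are only finitely many rings of order $q^c$ with
an action of $A/A[n]$.  Hence for each $n$ and $c$ there are
$A$-equivariant isomorphisms
\begin{equation} \label{close}
R_c(E_n)\cong R_c(L_{r,n})\quad\text{for $\U$-almost all $r$.}
\end{equation}
In particular, $E_n$ is a local field with $q$ residue classes.

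The ramification index of $L_{r,n+1}/L_{r,n}$ is $|A[n]:A[n+1]|$,
independently of $r$.  So we get $A$-equivariant inclusions
$E_0\subset E_1\subset\cdots$, and $E_n$ is totally ramified of
degree $|A:A[n]|$ over $F=E_0$.  The group $A/A[n]$ fixes $F$.  By
(\ref{kernel}) and (\ref{close}) it acts faithfully on $E_n$, with
$m$th ramification subgroup $A[m]/A[n]$ for $m\le n$.  Therefore
$E_n/F$ is Galois with group $A/A[n]$, and $i(E_n/E_m)\ge m$.  Put
$E=\bigcup E_n$.  Then $E/F\in\A$, $\Gal(E/F)=A$, and
$i(E/E_m)\ge m$ for all $m$.

Given $c\ge1$, choose $r>2c$ such that (\ref{close}) holds with
$n=2c$.  Applying Proposition~\ref{trunc} to $E/F$ and to
$L_r/M_r$, we get $A$-equivariant isomorphisms
\begin{equation}
R_c(X_F(E))\cong R_c(E_{2c})\cong R_c(L_{r,2c})\cong R_c(L_r)
\cong R_c(K).
\end{equation}
Thus the sets of $A$-equivariant ring isomorphisms
$R_c(K)\ra R_c(X_F(E))$ form an inverse system of nonempty finite
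sets.  Any element of the inverse limit gives an isomorphism
$(K,A)\cong\f(E/F)$. \qed

\begin{lemma} \label{Zp}
If $A\cong\Z_p$ then $(K,A)$ is realizable.
\end{lemma}

\proof Write $K=k((T))$, let $\gamma$ be a topological generator of
$A$, and put $i_n=v_K(\gamma^{p^n}(T)-T)-1$.  Each $i_n$ is finite,
and $i_0\ge1$ because $A$ is a pro-$p$ group.  The operator
$\gamma^{p^n}-1$ raises valuations by at least $i_n$, and its $p$th
power is $\gamma^{p^{n+1}}-1$.  Hence $i_{n+1}\ge pi_n$, and
$e_n=i_{n+1}-i_n$ tends to $\infty$.  By Proposition~\ref{limit},
it suffices to find a model of level $e_n$ for each $n$.

Let $W=W(k)$.  Lift $\gamma(T)$ to a series in $TW[[T]]$ with
linear coefficient $1+p^2$, and let $g$ be the continuous
$W$-automorphism of $W[[T]]$ which sends $T$ to this series.  Put
$D_n=g^{p^n}(T)-T$.  The ideal $(D_n)$ is generated by all the
differences $g^{p^n}(h)-h$ with $h\in W[[T]]$.  So $g$ maps it onto
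itself, and it contains $D_{n+1}$.  Hence $\Phi=D_{n+1}/D_n$ lies
in $W[[T]]$, and $g$ preserves the ideal $(\Phi)$.  Setting
$\mu=(1+p^2)^{p^n}$, we have
\begin{equation}
\Phi(0)=\frac{\mu^p-1}{\mu-1}\equiv p\pmod{p^2},\qquad
v_K(\Phi\bmod p)=e_n.
\end{equation}
By Weierstrass preparation, $\Phi$ is a unit times an Eisenstein
polynomial of degree $e_n$.  Thus $W[[T]]/(\Phi)$ is the ring of
integers of a local field $L$, and
\begin{equation}
R_{e_n}(L)=\O_L/p\O_L=k[[T]]/(T^{e_n})=R_{e_n}(K).
\end{equation}
On $L$ the map $g$ induces an automorphism of order dividing
$p^{n+1}$, which acts on this quotient as $\gamma$ does.  If $M$ is
its fixed field then $L/M$ is a model of level $e_n$. \qed

\begin{lemma} \label{fg}
If $A$ is finitely generated then $(K,A)$ is realizable.
\end{lemma}

\proof Since $A[1]$ is an open pro-$p$ subgroup, $A$ is the product
of $\Z_p^d$ and a finite group.  We use induction on $d$.  If $d=0$
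then $(K,A)\cong\f(K/K^A)$.  Let $d>0$.  It suffices to find
$E/F\in\A$ and a topological isomorphism $E^\flat\cong\wt{K}$ which
carries $\Gal(E/F)$ onto $A$.  Indeed, by
Proposition~\ref{tilt}(a) and Lemma~\ref{rigid}, a power of
$\varphi$ then maps $K$ onto $X_F(E)$, and it commutes with $A$.

Choose a closed subgroup $H\cong\Z_p$ of $A$.  By Lemma~\ref{Zp} we
may assume that $(K,H)=\f(E_1/F_1)$.  The elements of $A$ are
automorphisms of $(K,H)$.  Since $\f$ is fully faithful, $A$ acts
faithfully on $E_1$, preserving $F_1$, with $H$ acting as
$\Gal(E_1/F_1)$.  In particular, $A/H$ acts faithfully on $F_1$.
By (\ref{twist}), in which $b=0$ here, the induced action on
$E_1^\flat=\wt{K}$ is the given one.  So $A$ acts trivially on the
residue field of $E_1$.

If $F_1$ has characteristic 0 then it has only finitely many
continuous automorphisms.  Thus $A/H$ is finite, and we may take
$E=E_1$ and $F=F_1^A$.

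If $F_1$ has characteristic $p$ then $\wt{E}_1=\wt{K}$.  As $A$
acts continuously on this field, $A/H$ is a closed subgroup of
$\Aut_k(F_1)$.  By induction we may assume that
$(F_1,A/H)=\f(E_2/F)$.  Let $C=\wt{F^{sep}}$.  By
Proposition~\ref{tilt}(b) we can embed $\wt{E}_1$ in $C^\flat$ over
$F_1$, and $G_F$ consists of the continuous automorphisms of
$C^\flat$ which act on $F_1$ through $A/H$.  Since $E_1/F_1$ is
Galois with group $H$, these are exactly the ones which act on
$E_1$ through $A$.  Every element of $A$ extends to $C^\flat$, so
restriction is a surjection $G_F\ra A$ with kernel $G_{E_1}$.  Let
$E\subset F^{sep}$ be the fixed field of this closed subgroup.
Then $\Gal(E/F)=A$, and (\ref{AST}), applied over $F$ and over
$F_1$, gives
\begin{equation}
E^\flat=(C^\flat)^{G_{E_1}}=\wt{E}_1=\wt{K}.
\end{equation}
The residue field of $E$ embeds in $E^\flat$ by Teichm\"uller
representatives, so it is $k$.  Hence $E/F\in\A$, as required.
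\qed \medskip

Finally, let $(K,A)$ be any object with $A$ infinite, and let
$r\ge1$.  Since $R_r(K)$ is finite, some finitely generated closed
subgroup $B$ of $A$ induces the same automorphisms of $R_r(K)$ as
$A$ does.  By Lemma~\ref{fg} we have $(K,B)\cong\f(E/F)$ for some
$E/F\in\A$.  Let $L$ be the fixed field of $\Gal(E/F)(2r)$.  By
Proposition~\ref{trunc}, $L/F$ is a model of level $r$ for $(K,B)$,
and hence for $(K,A)$.  Proposition~\ref{limit} now shows that
$(K,A)$ is realizable.  This completes the proof of
Theorem~\ref{main}. \qed

\end{document}
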